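\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Optimal turnpike exponents with state constraints]{Optimal turnpike exponents for first-order Mean Field Games with state constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that solutions of the constrained first-order MFG system with a monotone nonlocal coupling are close to the ergodic regime at every time far from the ends of $[0,T]$, and not only on average. For reversible Lagrangians, the coupling at time $t$ differs from the ergodic one by at most $C\min\{t,T-t\}^{-2/(d+4)}$. For general Tonelli Lagrangians the exponent is $1/(d+4)$. The first exponent is optimal in every dimension, and the second for $d\ge3$. Nothing is assumed about the minimum points of the running cost.

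\textit{Mathematics Subject Classification: 49N80; 35B40; 35F21; 37J51.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean Field Games (MFG), which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, model equilibria in a continuum of small interacting players. Suppose that the players are deterministic and must stay in the closure of a bounded domain $\Omega\subset\R^d$. Their value function $u^T$ and their distribution $m^T$ then formally satisfy
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu^T+H(x,Du^T)=F(x,m^T_t)&\text{in }(0,T)\times\Ob,\\
\partial_tm^T-\operatorname{div}\big(m^TD_pH(x,Du^T)\big)=0&\text{in }(0,T)\times\Ob,\\
m^T_0=m_0,\qquad u^T(T,\cdot)=u^f.
\end{cases}
\end{equation}
Cannarsa and Capuani \cite{CC} defined and constructed mild solutions of this problem by means of measures on trajectories. Their pointwise meaning was studied in \cite{CCC}.

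For second-order monotone systems, solutions are exponentially close to a stationary state away from the initial and final times \cite{CLLP,CP}. This is the \emph{turnpike property}. For first-order systems it is known in particular situations, such as local couplings in dimension one \cite{MM}. For monotone nonlocal couplings, the estimates we know of are averaged in time. Cardaliaguet \cite{Car} obtained the rate $T^{-1/(d+2)}$ on the torus, and Cannarsa, Cheng, Mendico and Wang obtained it in $\R^d$ \cite{CCMW1} and under state constraints \cite{CCMW}. See \cite{BK} for non-monotone couplings.

The closest result to ours is \cite[Theorem 5.5]{CCMW}. It states that
\begin{equation}\label{avg}
\begin{aligned}
\mathcal R(T):={}&\sup_{t\in[0,T]}\Big\|\frac{u^T(t,\cdot)}T+\bar\lambda\Big(1-\frac tT\Big)\Big\|_\infty\\
&+\frac1T\int_0^T\|F(\cdot,m^T_t)-F(\cdot,\bar m)\|_\infty\,dt
\end{aligned}
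\end{equation}
is $O(T^{-1/(d+2)})$, where $\bar\lambda$ and $\bar m$ come from the ergodic system. The boundary is $C^2$ and the Lagrangian $L$ is reversible. Two further hypotheses, called (A2) and (A3) there, require $L(\cdot,0)+F(\cdot,m)$ to attain its global minimum in $\Ob$, with value zero, at a point that is a Lipschitz function of $m$. The introduction of \cite{CCMW} suggests that a turnpike property should also hold, perhaps at a slower than exponential rate.

We prove this property and find its rate. We keep the assumptions (F1)--(F3) of \cite{CCMW} on the coupling, drop (A2) and (A3), and allow Lipschitz domains. Put $\tau_T(t)=1+\min\{t,T-t\}$. For reversible $L$, we show that for all $t$ and $0\le h\le1$
\[
\|F(\cdot,m^T_t)-F(\cdot,\bar m)\|_\infty+\|u^T(t+h,\cdot)-u^T(t,\cdot)-\bar\lambda h\|_\infty
\le\frac C{\tau_T(t)^{\frac2{d+4}}}.
\]
Without reversibility, we show that
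\[
\|F(\cdot,m^T_t)-F(\cdot,\bar m)\|_\infty\le\frac C{\tau_T(t)^{\frac1{d+4}}},
\qquad \mathcal R(T)\le\frac C{T^{\frac2{d+4}}}.
\]
These estimates form Theorem \ref{main}. In this class of data the exponent $2/(d+4)$ is optimal in every dimension (Theorem \ref{opt1}), and $1/(d+4)$ is optimal for $d\ge3$ (Theorem \ref{opt2}). Thus reversibility does not affect the averaged exponent, but for $d\ge3$ dropping it halves the pointwise one. When $d=1$ the better exponent holds for every $L$. One case is not settled: for non-reversible $L$ and $d=2$, we only know that the best pointwise exponent lies in $[1/6,1/3]$.

The main tool is an inequality that bounds the variation of $t\mapsto F(\cdot,m_t^T)$ by the kinetic energy (Proposition \ref{cacc}). It comes from changing the time parameter along all trajectories, an operation that respects any state constraint. Such variations were used to prove regularity by Brenier \cite{Br} for incompressible flows, and by Prosinski and Santambrogio \cite{PS} for variational MFG with local coupling; see also \cite{GM}. Our game need not have a potential, and we pair each change of time with its inverse so that monotonicity suffices. The passage from an energy estimate to averaged rates follows \cite{Car,CCMW}. The non-reversible example uses a fractal set of zeros of a potential, in the spirit of Whitney \cite{Wh} and Mather \cite{Ma}.

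Section \ref{s2} fixes notation and hypotheses. Section \ref{s3} treats the ergodic problem, Section \ref{s4} proves the estimates, and Section \ref{s5} proves their optimality. A geometric construction is left to the Appendix.

\section{Preliminaries}\label{s2}

\subsection{Notation}
\begin{itemize}
\item $\Omega\subset\R^d$ is a bounded connected open set with Lipschitz boundary. In particular, any two points of $\Ob$ can be joined within $\Ob$ in unit time, at a speed bounded in terms of $\Omega$. We call such curves \emph{connections}.
\item $B_R$ is the open ball of radius $R$ centered at $0$, and $|s|_P=\dist(s,P\Z)$.
\item $\|\cdot\|_\infty$ and $\|\cdot\|_2$ are the norms of $C(\Ob)$ and $L^2(\Omega)$. The norms $\|\cdot\|_{C^k}$ are taken on $\R^d$.
\item $\PP(\Ob)$ is the set of Borel probability measures on $\Ob$, with the Kantorovich--Rubinstein distance $d_1$. We write $\langle f,m\rangle=\int f\,dm$.
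\item $e_t(\gamma)=\gamma(t)$, and $\sharp$ denotes push-forward.
\item $\kappa=\frac2{d+4}$. In Sections \ref{s3} and \ref{s4}, $C$ depends only on $L,F,u^f,\Omega$.
\end{itemize}

\subsection{Assumptions}
Throughout, $u^f\in C(\Ob)$ and the following conditions hold.
\begin{itemize}
\item[\textbf{(L)}] $L$ and $D_vL$ are continuous on $\Ob\times\R^d$, $L$ is $C^2$ in $v$, and $C_L^{-1}I\le D^2_{vv}L\le C_LI$.
\item[\textbf{(F1)}] $F(\cdot,m)\in C_b^2(\R^d)$, and $\mathcal F:=\sup_m\|F(\cdot,m)\|_{C^2}<\infty$.
\item[\textbf{(F2)}] $m\mapsto F(x,m)$ is $d_1$-Lipschitz, uniformly in $x\in\R^d$.
\item[\textbf{(F3)}] There is $C_F>0$ such that, for all $m_1,m_2\in\PP(\Ob)$,
\[
\langle F(\cdot,m_1)-F(\cdot,m_2),m_1-m_2\rangle\ge C_F\|F(\cdot,m_1)-F(\cdot,m_2)\|_2^2.
\]
\end{itemize}
The strict Tonelli Lagrangians of \cite[Definition 2.3]{CCMW} satisfy (L). The next condition is assumed only where stated.
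\begin{itemize}
\item[\textbf{(R)}] $D_vL(\cdot,0)=D\Phi$ on $\Ob$ for some $\Phi\in C^1(\R^d)$.
\end{itemize}
It holds with $\Phi=0$ if $L$ is reversible, that is, even in $v$. It always holds if $d=1$.

\subsection{MFG with state constraints}
Let $\Gamma$ be the set of absolutely continuous curves $[0,T]\to\Ob$, with the uniform metric.

\begin{definition}[Mild solutions \cite{CC}]
A Borel probability measure $\eta$ on $\Gamma$, with marginals $m^T_t=e_t\sharp\eta$, is an equilibrium for $m_0$ if $m_0^T=m_0$ and $\eta$-a.e.\ $\gamma$ minimizes
\[
J[\gamma]=\int_0^T\big(L(\gamma,\dot\gamma)+F(\gamma,m^T_s)\big)\,ds+u^f(\gamma(T))
\]
among the curves of $\Gamma$ with the same initial point. The pair $(u^T,m^T)$, where
\[
u^T(t,x)=\inf_{\gamma\in\Gamma,\ \gamma(t)=x}\Big\{\int_t^T\big(L(\gamma,\dot\gamma)+F(\gamma,m^T_s)\big)\,ds+u^f(\gamma(T))\Big\},
\]
is then a mild solution of \eqref{mfg}.
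\end{definition}

The infimum is attained, by Tonelli's theorem. If $\partial\Omega$ is $C^2$ and $L$ is strict Tonelli, equilibria exist for every $m_0$ \cite[Theorem 3.1]{CC}. Our estimates apply to every mild solution.

\section{Ergodic MFG with state constraints}\label{s3}

Without reversibility, a stationary population need not be at rest. We therefore describe the ergodic problem on trajectories too.

Give $C([0,\infty);\Ob)$ the topology of locally uniform convergence. Let $\mathcal A(\gamma)=\int_0^1L(\gamma,\dot\gamma)\,dt$, with $\mathcal A(\gamma)=+\infty$ if $\gamma$ is not absolutely continuous on $[0,1]$. Let $\mathfrak S$ be the set of Borel probability measures $\theta$ on this space that are invariant under time shifts and satisfy $\int\mathcal A\,d\theta<\infty$. Put
\[
\mathcal B_m(\theta)=\int\mathcal A\,d\theta+\langle F(\cdot,m),e_0\sharp\theta\rangle .
\]

\begin{definition}[Ergodic equilibria]
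A pair $(\bar\lambda,\bar m)$ is an ergodic equilibrium if there is $\bar\eta\in\mathfrak S$ with $e_0\sharp\bar\eta=\bar m$ and $\mathcal B_{\bar m}(\bar\eta)=\min_{\mathfrak S}\mathcal B_{\bar m}=-\bar\lambda$.
\end{definition}

\begin{remark}\rm
Let $L$ be reversible and assume (A2). For a solution $(\bar\lambda,\bar u,\bar m)$ of the ergodic system in the sense of \cite[Definition 4.1]{CCMW}, the measure $\bar m$ is carried by the minimum points of $L(\cdot,0)+F(\cdot,\bar m)$, and $-\bar\lambda$ is the minimum value. Since $L(x,v)\ge L(x,0)$, constant curves with law $\bar m$ minimize $\mathcal B_{\bar m}$. So $(\bar\lambda,\bar m)$ is an ergodic equilibrium, and Theorem \ref{main} covers the setting of \cite{CCMW}.
\end{remark}

\begin{theorem}[Existence and uniqueness]
Ergodic equilibria exist. They all have the same $\bar\lambda$ and the same function $F(\cdot,\bar m)$ on $\Ob$.
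\end{theorem}

\begin{proof}
Comparison with a constant curve shows that, for every $m$, minimizing $\mathcal B_m$ over $\mathfrak S$ is the same as minimizing it over the convex set
\[
\mathfrak K=\Big\{\theta\in\mathfrak S:\int\mathcal A\,d\theta\le\|L(\cdot,0)\|_\infty+2\mathcal F\Big\}.
\]
By invariance, the mean of $\sum_k2^{-k}\int_k^{k+1}|\dot\gamma|^2$ is bounded on $\mathfrak K$, so $\mathfrak K$ is tight. Since $\mathcal A$ is lower semicontinuous and bounded below, $\mathfrak K$ is compact. The map sending $\theta\in\mathfrak K$ to the set of minimizers of $\mathcal B_{e_0\sharp\theta}$ has nonempty convex values. Its graph is closed, by (F2) and lower semicontinuity. The Kakutani--Fan--Glicksberg theorem gives a fixed point, hence an ergodic equilibrium.

Given two equilibria, add the inequalities $\mathcal B_{\bar m_1}(\bar\eta_1)\le\mathcal B_{\bar m_1}(\bar\eta_2)$ and $\mathcal B_{\bar m_2}(\bar\eta_2)\le\mathcal B_{\bar m_2}(\bar\eta_1)$. This gives $\langle F(\cdot,\bar m_1)-F(\cdot,\bar m_2),\bar m_1-\bar m_2\rangle\le0$. By (F3) the two couplings agree on $\Ob$, and so do the two minima.
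\end{proof}

Fix an ergodic equilibrium and set
\[
\ell(x,v)=L(x,v)+F(x,\bar m)+\bar\lambda .
\]
Under (R), replace $L,u^f,u^T$ by $L-D\Phi\cdot v$, $u^f+\Phi$, $u^T+\Phi$. This changes neither the equilibria nor the ergodic equilibria. \emph{Whenever (R) is assumed, we may and do suppose that $D_vL(\cdot,0)=0$.}

\begin{lemma}[Action bounds]\label{action}
\leavevmode
\begin{itemize}
\item[(i)] Every absolutely continuous $\gamma:[a,b]\to\Ob$ satisfies $\int_a^b\ell(\gamma,\dot\gamma)\,dt\ge-C$.
\item[(ii)] Let $b-a\ge2$ and $g\in C([a,b]\times\Ob)$ with $|g|\le2\mathcal F$. For all $x,y\in\Ob$,
\[
\inf_{\gamma(a)=x,\ \gamma(b)=y}\int_a^b\big(\ell(\gamma,\dot\gamma)+g_t(\gamma)\big)\,dt\le C+\int_a^b\langle g_t,\bar m\rangle\,dt,
\]
where the curves take values in $\Ob$.
\item[(iii)] Under (R), $\ell(x,0)\ge0$ and $\ell(x,v)\ge\ell(x,0)+|v|^2/(2C_L)$.
\end{itemize}
\end{lemma}

\begin{proof}
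A periodic curve of finite action, started at a uniformly distributed time, defines an element of $\mathfrak S$. Its $\ell$-action over a period is therefore nonnegative. Closing $\gamma$ by a connection gives (i). Constant curves give $\ell(x,0)\ge0$, and (iii) follows from (L).

For (ii), take $\xi$ with law $\bar\eta$. Follow $\xi$ on $[a+1,b-1]$ and use connections at both ends. The infimum is thus at most $C+\int_{a+1}^{b-1}(\ell(\xi,\dot\xi)+g_t(\xi))\,dt$. Average over $\xi$. By invariance, the $\ell$-action has mean zero and $\xi(t)$ has law $\bar m$.
\end{proof}

\section{Convergence of mild solutions of the constrained MFG problem}\label{s4}

Let $(u^T,m^T)$ be a mild solution with equilibrium $\eta$. Write
\[
m_t=m^T_t,\qquad g_t=F(\cdot,m_t)-F(\cdot,\bar m),\qquad K(t)=\int_\Gamma|\dot\gamma(t)|^2\,d\eta .
\]

\subsection{Preliminary estimates}

\begin{lemma}[Energy estimate]\label{energy}
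If $[a,b]\subset[0,T]$ and $b-a\ge2$, then
\[
\int_a^b\|g_t\|_2^2\,dt\le C,\qquad\int_a^bK\,dt\le C(b-a).
\]
Under (R), $\int_a^bK\,dt\le C$.
\end{lemma}

\begin{proof}
Almost every $\gamma$ minimizes $\int_a^b(\ell+g_t)\,dt$ with its own endpoints. Apply Lemma \ref{action}(ii) and integrate in $\eta$ to get
\[
\int_\Gamma\int_a^b\ell(\gamma,\dot\gamma)\,dt\,d\eta+\int_a^b\langle g_t,m_t-\bar m\rangle\,dt\le C .
\]
The first term is at least $-C$, and the second is at least $C_F\int_a^b\|g_t\|_2^2\,dt$. So both are bounded above. The bounds on $K$ follow from $\ell\ge|v|^2/(4C_L)-C$ and from Lemma \ref{action}(iii).
\end{proof}

\begin{lemma}[Interpolation]\label{interp}
If $\|f\|_{C^2}\le2\mathcal F$, then $\|f\|_\infty\le C\|f\|_2^{2\kappa}$.
\end{lemma}

\begin{proof}
We may assume $0<\|f\|_2\le1$. Each $x\in\Ob$ is the vertex of a truncated cone $x+\mathcal C_x\subset\Ob$ congruent to a fixed one. By scaling and equivalence of norms, every affine function $P$ satisfies $|P(x)|\le Cr^{-d/2}\|P\|_{L^2(x+r\mathcal C_x)}$ for $0<r\le1$. Taking for $P$ the Taylor polynomial of $f$ at $x$, we get $|f(x)|\le Cr^{-d/2}\|f\|_2+Cr^2$. Choose $r=\|f\|_2^{\kappa}$.
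\end{proof}

\begin{proposition}[Time regularity of the coupling]\label{cacc}
Let $\zeta\in C_c^\infty(0,T)$ be equal to $1$ on $[a,b]$. Then
\[
C_F\,\|g_b-g_a\|_2^2\le C_L\,(b-a)\int_0^T\zeta'(t)^2K(t)\,dt .
\]
\end{proposition}

\begin{proof}
Put $f_t=F(\cdot,m_t)$. By (F1) and (F2), $t\mapsto f_t$ is continuous in the $C^1$ norm. Comparison with constant curves gives $K\in L^1(0,T)$. Hence the functions
\[
\mathcal E(t)=\int_\Gamma\big(D_vL(\gamma,\dot\gamma)\cdot\dot\gamma-L(\gamma,\dot\gamma)\big)(t)\,d\eta,\qquad
\mathcal W(t)=\int_\Gamma Df_t(\gamma(t))\cdot\dot\gamma(t)\,d\eta
\]
are integrable.

\smallskip\noindent\textbf{I. Changes of time.}
Let $\sigma$ be an increasing smooth diffeomorphism of $[0,T]$. For $\gamma\in\Gamma$, the curve $\gamma\circ\sigma^{-1}$ lies in $\Gamma$, has the same endpoints, and has $L$-action $\int_0^T\sigma'L(\gamma,\dot\gamma/\sigma')\,dt$. The function $s\mapsto sL(x,v/s)$ has derivative $L-D_vL\cdot v$ at $s=1$. Its second derivative is $s^{-3}D^2_{vv}L(x,v/s)v\cdot v$. Integrating $J[\gamma\circ\sigma^{-1}]-J[\gamma]\ge0$ in $\eta$, we obtain
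\begin{equation}\label{var}
\begin{aligned}
0\le{}&-\int_0^T(\sigma'-1)\mathcal E\,dt+\frac{C_L}{2(\min\sigma')^3}\int_0^T(\sigma'-1)^2K\,dt\\
&+\int_0^T\langle f_t,m_{\sigma^{-1}(t)}-m_t\rangle\,dt .
\end{aligned}
\end{equation}

For any $\zeta\in C_c^\infty(0,T)$ and small $|h|$, set
\[
\sigma_h(t)=t+h\zeta(t),\qquad\beta_h(t)=\langle f_{\sigma_h(t)},m_{\sigma_h(t)}-m_t\rangle .
\]
Then
\[
\beta_h(t)=\int_t^{\sigma_h(t)}\int_\Gamma Df_{\sigma_h(t)}(\gamma(s))\cdot\dot\gamma(s)\,d\eta\,ds .
\]
Replacing $f_{\sigma_h(t)}$ by $f_s$ changes $\beta_h$ by $o(h)$ in $L^1$, since $Df$ is uniformly continuous. Moreover,
\[
\frac1h\int_t^{\sigma_h(t)}\mathcal W\,ds=\zeta(t)\int_0^1\mathcal W(t+\lambda h\zeta(t))\,d\lambda .
\]
Approximating $\mathcal W$ in $L^1$ by continuous functions, we conclude that
\begin{equation}\label{lim}
\beta_h/h\longrightarrow\zeta\mathcal W\quad\text{in }L^1(0,T)\text{ as }h\to0 .
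\end{equation}

\smallskip\noindent\textbf{II. First variation.}
For $\sigma=\sigma_h$, a change of variable shows that the last term of \eqref{var} equals $-\int\sigma_h'\beta_h$. Divide by $|h|$ and let $h\to0$ from both sides. This gives
\begin{equation}\label{first}
\int_0^T(\zeta'\mathcal E+\zeta\mathcal W)\,dt=0\qquad\text{for all }\zeta\in C_c^\infty(0,T).
\end{equation}

\smallskip\noindent\textbf{III. Second variation.}
For $\sigma=\sigma_h^{-1}$, the last term of \eqref{var} equals $\int\beta_h-Q_h$, where
\[
Q_h=\int_0^T\langle f_{\sigma_h(t)}-f_t,m_{\sigma_h(t)}-m_t\rangle\,dt .
\]
In the $C^1$ norm, $\sigma_h^{-1}(t)=t-h\zeta+h^2\zeta\zeta'+O(h^3)$. Adding the inequalities \eqref{var} for $\sigma_h$ and $\sigma_h^{-1}$ therefore gives
\[
Q_h\le-h^2\int_0^T(\zeta\zeta')'\mathcal E\,dt-h\int_0^T\zeta'\beta_h\,dt+C_Lh^2\int_0^T\zeta'^2K\,dt+O(h^3).
\]
By \eqref{lim}, and \eqref{first} with the test function $\zeta\zeta'$, the first two terms add up to $o(h^2)$. Hence
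\[
\limsup_{h\to0}h^{-2}Q_h\le C_L\int_0^T\zeta'^2K\,dt .
\]

Now let $\zeta=1$ on $[a,b]$. By (F3), $Q_h\ge C_F\int_a^b\|f_{t+h}-f_t\|_2^2\,dt$. Since $f_b-f_a=\lim_{h\to0}h^{-1}\int_a^b(f_{t+h}-f_t)\,dt$ in $L^2(\Omega)$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The turnpike property}

\begin{theorem}[Turnpike property of mild solutions]\label{main}
Assume (L) and (F1)--(F3). There is $C$, depending only on $L,F,u^f,\Omega$, such that the following holds for every $T>1$, every $m_0$, every mild solution and every $t\in[0,T]$.
\begin{itemize}
\item[(i)] The quantity \eqref{avg} satisfies $\mathcal R(T)\le CT^{-\frac2{d+4}}$.
\item[(ii)] $\|g_t\|_2\le C\tau_T(t)^{-\frac14}$ and $\|g_t\|_\infty\le C\tau_T(t)^{-\frac1{d+4}}$.
\item[(iii)] Under (R), $\|g_t\|_2\le C\tau_T(t)^{-\frac12}$ and $\|g_t\|_\infty\le C\tau_T(t)^{-\frac2{d+4}}$.
\item[(iv)] Under (R), for $0\le h\le\min\{1,T-t\}$,
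\[
\|u^T(t+h,\cdot)-u^T(t,\cdot)-\bar\lambda h\|_\infty\le C\tau_T(t)^{-\frac2{d+4}} .
\]
\end{itemize}
\end{theorem}

\begin{proof}
The function $U(t,x)=u^T(t,x)+\bar\lambda(T-t)$ is the value function for the running cost $\ell+g_s$ and the terminal cost $u^f$. It is bounded for $T-t\le2$, so we may assume $T\ge2$.

\smallskip\noindent\textbf{Proof of (i).}
Lemma \ref{action}(i) and (ii) give $|U(t,x)|\le C+\int_0^T\|g_s\|_\infty\,ds$. By Lemma \ref{interp}, H\"older's inequality and Lemma \ref{energy},
\[
\int_0^T\|g_s\|_\infty\,ds\le CT^{1-\kappa}\Big(\int_0^T\|g_s\|_2^2\,ds\Big)^{\kappa}\le CT^{1-\kappa}.
\]

\smallskip\noindent\textbf{Proof of (ii) and (iii).}
Let $R=\min\{t,T-t\}$. Since $g$ is bounded, we may assume $R\ge1$. Put $M=\int_{t-R}^{t+R}K\,ds$. Choose $\zeta\in C_c^\infty(t-R,t+R)$ with $\zeta=1$ on $[t,t+R/2]$ and $|\zeta'|\le3/R$. Proposition \ref{cacc} gives
\begin{equation}\label{holder}
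\|g_s-g_{s'}\|_2^2\le\frac{CM}{R^2}\,|s-s'|\qquad\text{for }s,s'\in[t,t+R/2].
\end{equation}
For $0<\theta\le R/2$, average $\|g_t\|_2^2\le2\|g_s\|_2^2+2\|g_t-g_s\|_2^2$ over $s\in[t,t+\theta]$. By Lemma \ref{energy},
\[
\|g_t\|_2^2\le\frac C\theta+\frac{CM\theta}{R^2}.
\]
In general $M\le CR$, and $\theta=\sqrt R/2$ gives $\|g_t\|_2^2\le CR^{-1/2}$. Under (R) we have $M\le C$, and $\theta=R/2$ gives $\|g_t\|_2^2\le C/R$. The uniform bounds follow from Lemma \ref{interp}.

\smallskip\noindent\textbf{Proof of (iv).}
Let $(t_1,t_2)$ be $(t,t+h)$ or $(t+h,t)$, and let $\gamma$ be optimal for $U(t_1,x)$. We must show that $U(t_2,x)-U(t_1,x)\le C(1+R)^{-\kappa}$.

The difference is always at most $C$. This is clear if $T-t\le2$. Otherwise, start from $x$ at time $t_2$, reach $\gamma(t+2)$ at time $t+2$ at bounded cost, and then follow $\gamma$. So we may assume that $R$ is large enough for $S=R^\kappa$ to satisfy $4\le S\le R/2$.

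Put $b=t+S$. By (iii), $\|g_s\|_\infty\le C/S$ on $[t,b]$. Optimality and Lemma \ref{action}(ii) then give
\[
\int_{t_1}^b\ell(\gamma,\dot\gamma)\,ds\le C .
\]
Let $\sigma:[t_1,b]\to[t_2,b]$ be the increasing affine bijection, and let $a$ be its slope. Then $|a-1|\le2/S\le1/2$ and $|\sigma(s)-s|\le1$. By (L), $|D_v\ell(x,v)\cdot v-\ell(x,v)|\le\ell(x,0)+C_L|v|^2/2$. With Lemma \ref{action}(iii), this yields
\[
|a\,\ell(x,v/a)-\ell(x,v)|\le C|a-1|\,\ell(x,v).
\]
Also, $\|g_{\sigma(s)}-g_s\|_\infty\le CR^{-2\kappa}=CS^{-2}$ by \eqref{holder} and Lemma \ref{interp}. Use $\gamma\circ\sigma^{-1}$ on $[t_2,b]$, followed by $\gamma$, as a competitor for $U(t_2,x)$. We get
\[
U(t_2,x)-U(t_1,x)\le\int_{t_1}^b\Big(\frac CS\,\ell(\gamma,\dot\gamma)+\|a\,g_{\sigma(s)}-g_s\|_\infty\Big)ds\le\frac CS .\qedhere
\]
\end{proof}

\begin{remark}\rm
Suppose that $F(\cdot,m)=F(\cdot,\bar m)$ on $\Ob$ only for $m=\bar m$. Then (ii) and the compactness of $\PP(\Ob)$ show that $d_1(m_t^T,\bar m)\to0$ as $\tau_T(t)\to\infty$, uniformly in $m_0$.
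\end{remark}

\section{Optimality of the exponents}\label{s5}

Both examples use couplings of the form $F=V+\sum_n\mu_nG_n$, with $V$ independent of $m$, $\mu_n>0$ and $\sum\mu_n\le1$. If all the $G_n$ satisfy (F3) with the same constant, then so does $F$, by the convexity of $\|\cdot\|_2^2$. For a function $f$ of $m$ we write $\Delta f=f(m_1)-f(m_2)$. By Lemma \ref{interp}, optimality of the exponents for $\|g_t\|_\infty$ implies optimality of those for $\|g_t\|_2$.

\subsection{Reversible Lagrangians}
Here the population stays trapped for a long time in a slightly unfavorable well. The initial distribution varies with the horizon, which is enough because the constant in Theorem \ref{main} does not depend on $m_0$.

\begin{theorem}[Optimality of $2/(d+4)$]\label{opt1}
Let $d\ge1$, $L=|v|^2/2$ and $u^f=0$. There are a coupling $F$ satisfying (F1)--(F3), with $\bar\lambda=0$, a point $x_0\in\Omega$, horizons $T_n\to\infty$, mild solutions on $[0,T_n]$, and numbers $\epsilon_n\ge T_n^{-\frac2{d+4}-\frac1n}$, such that
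\[
g_t(x_0)=-\epsilon_n,\qquad u^{T_n}(t,x_0)=-\epsilon_n(T_n-t)\qquad\text{for all }t\in[0,T_n].
\]
Hence no exponent in parts (i), (iii) and (iv) of Theorem \ref{main} can be increased.
\end{theorem}

\begin{proof}
We may assume $x_0=0\in\Omega$. Take $z\neq0$ so small that all the points $z_n=2^{-n}z$, $n\ge1$, lie in $\Omega$. Let $Z=\{0\}\cup\{z_n:n\ge1\}$, and choose $V\in C^2_b(\R^d)$ with $V\ge0$ and $\{V=0\}=Z$.

Choose $\phi_n\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on a closed ball $D_n$ centered at $z_n$ and to $0$ on $Z\setminus\{z_n\}$. Since $\frac12|v|^2+V\ge\sqrt{2V}\,|v|$, there is $c_n>0$ such that every curve that starts at $z_n$ and leaves $D_n$ has $\int(\frac12|\dot\gamma|^2+V)\ge c_n$.

Let $r_n\in(0,1/2)$ be chosen below. Let $\psi_n$ be $r_n^2$ times the mollification, at scale $r_n$, of the indicator of $Z+B_{2r_n}$. Then $0\le\psi_n\le r_n^2$, $\psi_n=r_n^2$ on $Z$, and
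\[
\|\psi_n\|_{C^2}\le C,\qquad\|\psi_n\|_2^2\le C\nu_n,\qquad\nu_n:=r_n^{d+4}\log(1/r_n),
\]
with $C$ independent of $n$. Put $a_n(m)=\langle\phi_n,m\rangle$, $b_n(m)=\langle\psi_n,m\rangle-r_n^2$, and
\[
G_n=\phi_n\,(\nu_na_n+b_n)+\psi_n\,(b_n-a_n).
\]
Then
\[
\langle\Delta G_n,m_1-m_2\rangle=\nu_n(\Delta a_n)^2+(\Delta b_n)^2\ge C^{-1}\|\Delta G_n\|_2^2 .
\]
With $\mu_n=2^{-n}(1+\|\phi_n\|_{C^2})^{-2}$, the coupling $F=V+\sum\mu_nG_n$ satisfies (F1)--(F3). We have
\[
F(\cdot,\delta_0)=V,\qquad F(\cdot,\delta_{z_n})=V+\mu_n(\nu_n\phi_n-\psi_n).
\]
In particular, $(0,\delta_0)$ is an ergodic equilibrium.

Let $T_n=c_n/\nu_n$ and consider the running cost $L+F(\cdot,\delta_{z_n})$ on $[0,T_n]$. Resting at $z_n$ costs $\mu_n(\nu_n-r_n^2)T_n$, and no curve that stays in $D_n$ does better. A curve from $z_n$ that leaves $D_n$ costs at least $c_n-\mu_nr_n^2T_n$, which is no smaller. So $m_t\equiv\delta_{z_n}$ gives a mild solution.

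The running cost attains its minimum $-\mu_nr_n^2$ at $(x,v)=(0,0)$. Hence the stated identities hold with $\epsilon_n=\mu_nr_n^2$. Finally, $c_n$ and $\mu_n$ do not depend on $r_n$. For $r_n$ small enough, we therefore have $T_n\ge n$ and $\epsilon_n\ge T_n^{-\kappa-1/n}$.
\end{proof}

\subsection{Non-reversible Lagrangians}
Here the players move on periodic orbits of period about $\sqrt T$, whose phases are costly to change. The coupling reacts only when several such orbits are in phase, and we arrange for this to happen at time $T/2$.

Let $d\ge3$. Fix $A\in C_c^\infty(B_5;\R^d)$ with $A(x)=(-x_2,x_1,0,\dots,0)$ on $B_4$. The following lemma is proved in the Appendix.

\begin{lemma}[Rigid periodic orbits]\label{clock}
For every $\beta\in(0,1/2]$ there is $C_\beta$ with the following property. Let $p$ be a sufficiently large integer and $\varrho=p^{-\beta}$. There are $w,W,\varphi\in C_c^\infty(B_5)$ and a periodic orbit $\xi$ of $X=A+Dw$ in $B_3$, with period $P\in[2\pi p,4\pi p]$, such that:
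\begin{itemize}
\item[(a)] $W\ge0$, $W(\xi)=0$ and $0\le\varphi\le1$. With $V=A\cdot Dw+\frac12|Dw|^2+W$,
\[
\|w\|_{C^2}+\|V\|_{C^2}+\varrho^2\|\varphi\|_{C^2}\le C_\beta .
\]
\item[(b)] $\varphi(\xi(s))=0$ whenever $|s|_P>C_\beta\,p\varrho$.
\item[(c)] If $1\le S\le p^2$, $\gamma(0)=\xi(-S)$ and
\[
\int_0^S\Big(\tfrac12|\dot\gamma-X(\gamma)|^2+W(\gamma)\Big)dt\le\varrho^4,
\]
then $\varphi(\gamma(S))=1$.
\end{itemize}
\end{lemma}

\begin{theorem}[Optimality of $1/(d+4)$]\label{opt2}
Let $d\ge3$ and let $\partial\Omega$ be $C^2$. There are a Lagrangian $L=\frac12|v-\mathbf A(x)|^2$ with $\mathbf A\in C_c^\infty(\R^d;\R^d)$, a coupling $F$ satisfying (F1)--(F3), $u^f\in C_b^2(\R^d)$, $m_0\in\PP(\Ob)$ and horizons $T_N\to\infty$, such that every mild solution on $[0,T_N]$ satisfies
\[
\big\|F(\cdot,m^{T_N}_{T_N/2})-F(\cdot,\bar m)\big\|_\infty\ge T_N^{-\frac1{d+4}-\frac3N}.
\]
\end{theorem}

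\begin{proof}
For $N\ge2$ and $0\le j\le N$, choose balls $B_{N,j}=x_{N,j}+B_{5R_N}$ whose closures are pairwise disjoint and contained in $\Omega$. We construct one block of data for each $N$, and often omit the index $N$. The constants $C_N$ do not depend on the integer $p=p_N\ge N$, which will be taken large.

\smallskip\noindent\textbf{I. The orbits.}
Apply Lemma \ref{clock} with $\beta=1/N$, so that $\varrho^N=1/p$. Put $T_N=2p^2$ and $t_0=p^2$. For $1\le j\le N$, take a speed $\omega_j\in[\omega,2\omega]$, where $\omega=\omega_N\le1/2$. With $z=(x-x_{N,j})/R_N$, define
\begin{gather*}
A_j(x)=\omega_jR_NA(z),\qquad w_j(x)=\omega_jR_N^2w(z),\qquad\varphi_j(x)=\varphi(z),\\
W_j(x)=\omega_j^2R_N^2W(z),\qquad V_j(x)=\omega_j^2R_N^2V(z).
\end{gather*}
The curve $\xi_j(t)=x_{N,j}+R_N\,\xi(\omega_j(t-t_0))$ is an orbit of $A_j+Dw_j$. By (a), we can fix $\omega$ independently of $p$ so that
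\[
\sum_{j=1}^N\big(\|A_j\|_{C^N}+\|w_j\|_{C^2}+\|V_j\|_{C^2}\big)\le2^{-N}.
\]

We claim that the speeds can be chosen so that
\begin{equation}\label{rare}
I_N=\{t\in[0,T_N]:\varphi_j(\xi_j(t))>0\text{ for all }j\}\quad\text{satisfies}\quad|I_N|\le C_Np .
\end{equation}
Indeed, choose them independently and uniformly in $[\omega,2\omega]$. If $|t-t_0|\ge P/\omega$, then $\omega_j(t-t_0)$ is uniform on an interval of length at least $P$. By (b), $\varphi_j(\xi_j(t))>0$ then has probability at most $C_N\varrho$. The mean of $|I_N|$ is thus at most $2P/\omega+T_N(C_N\varrho)^N$, which is $O(p)$ for fixed $N$. Fix speeds for which \eqref{rare} holds.

Let $\mathbf A,\mathbf w,\mathbf W,\mathbf V$ be the sums of $A_j,w_j,W_j,V_j$ over all $N$ and $j$. The field $\mathbf A$ is smooth, $\mathbf w,\mathbf V\in C_b^2(\R^d)$, and $\mathbf X=\mathbf A+D\mathbf w$ is Lipschitz. Put $L=\frac12|v-\mathbf A|^2$ and $u^f=-\mathbf w$. Since the balls are disjoint,
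\begin{equation}\label{gauge}
L+\mathbf V=\widetilde L+D\mathbf w\cdot v,\qquad\widetilde L:=\tfrac12|v-\mathbf X|^2+\mathbf W\ge0 .
\end{equation}
Moreover, $\widetilde L$ vanishes along each $\xi_j$. With $\pi_N=2^{1-N}$, put
\[
m_0=\sum_{N\ge2}\frac{\pi_N}N\sum_{j=1}^N\delta_{\xi_{N,j}(0)} .
\]

\smallskip\noindent\textbf{II. The coupling.}
Set
\[
\nu=\varrho^5/p,\qquad r=\nu^{1/(d+4)},\qquad\mu_N=\varrho^3,
\]
and take $p$ so large that $r\le\min\{1,R_N\}$. Fix $\chi_0\in C_c^\infty(B_1;[0,1])$ with $\chi_0(0)=1$. Let $\phi=\sum_{j=1}^N\varphi_j$ and $\psi(x)=r^2\chi_0((x-x_{N,0})/r)$, so that $\|\psi\|_2^2\le|B_1|\nu$. Define
\[
a=\langle\phi,m\rangle,\qquad b=\langle\psi,m\rangle,\qquad q=\big(a-\pi_N(1-\tfrac1N)\big)_+ .
\]
These three functions of $m$ take values in $[0,1]$. Put
\[
G_N=\phi\,q\,(\nu+b)+\psi\,\big(1+b-\tfrac12q^2\big)\ge0 .
\]

We check (F3). Write $q_i=q(m_i)$ and $b_i=b(m_i)$. We have $q_1\Delta a\ge q_1\Delta q$ and $q_2\Delta a\le q_2\Delta q$, and so $\Delta q\,\Delta a\ge(\Delta q)^2$. Therefore
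\begin{align*}
\langle\Delta G_N,m_1-m_2\rangle
={}&\nu\,\Delta q\,\Delta a+(\Delta b)^2+b_1\big(q_1\Delta a-\tfrac12\Delta(q^2)\big)\\
&+b_2\big(\tfrac12\Delta(q^2)-q_2\Delta a\big)\\
\ge{}&\big(\nu+\tfrac12(b_1+b_2)\big)(\Delta q)^2+(\Delta b)^2 .
\end{align*}
On the other hand,
\[
\|\Delta G_N\|_2\le|\Omega|^{1/2}\big((\nu+b_1)|\Delta q|+|\Delta b|\big)+(|B_1|\nu)^{1/2}\big(|\Delta b|+|\Delta q|\big).
\]
So $G_N$ satisfies (F3) with a constant independent of $N$.

The $C^2$ norm of $G_N(\cdot,m)$ and its Lipschitz constant in $m$ are at most $C_N\varrho^{-2}$. Take $p$ so large that $\mu_N(1+C_N\varrho^{-2})\le2^{-N}$. Then $F=\mathbf V+\sum_N\mu_NG_N$ satisfies (F1)--(F3).

Let $\bar x\in\partial\Omega$. Then $F(\cdot,\delta_{\bar x})=\mathbf V+\sum_N\mu_N\psi_N$. By \eqref{gauge}, $\mathcal B_{\delta_{\bar x}}\ge0$ on $\mathfrak S$, with equality for the constant curve $\bar x$. So $(0,\delta_{\bar x})$ is an ergodic equilibrium.

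\smallskip\noindent\textbf{III. The equilibrium.}
Let $\eta$ be an equilibrium on $[0,T_N]$. By \eqref{gauge} and the choice of $u^f$, each player minimizes the integral of the nonnegative cost $\widetilde L+\sum_k\mu_kG_k(\cdot,m_t)$, with no terminal cost.

Resting on the boundary of one of the balls costs nothing. An optimal curve that reaches such a point must therefore solve $\dot\gamma=\mathbf X(\gamma)$ from then on. As $\mathbf X$ vanishes at that point, the curve stays there. So every player remains in the closed ball where it starts.

Let $\eta_N$ be the restriction of $\eta$ to the curves that start in block $N$; it has mass $\pi_N$. By the above, $b(m_t)=0$ and $a_t:=a(m_t)=\int\phi(\gamma(t))\,d\eta_N$. The players of block $N$ face the running cost $\widetilde L+\mu_N\nu q_t\phi$, where $q_t=q(m_t)$. Put
\[
a_t^*=\frac{\pi_N}N\sum_{j=1}^N\varphi_j(\xi_j(t)),\qquad q_t^*=\big(a_t^*-\pi_N(1-\tfrac1N)\big)_+ .
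\]
Then $q_t^*=0$ outside $I_N$, and $(q_t^*-q_t)(a_t^*-a_t)\ge0$. Compare each curve of block $N$ with the orbit $\xi_j$ that has the same initial point. Using \eqref{rare}, we get
\begin{align*}
\int\!\!\int_0^{T_N}\widetilde L(\gamma,\dot\gamma)\,dt\,d\eta_N
&\le\mu_N\nu\int_0^{T_N}q_t\,(a_t^*-a_t)\,dt\\
&\le\mu_N\nu\int_0^{T_N}q_t^*\,(a_t^*-a_t)\,dt\le\nu|I_N|\le C_N\varrho^5 .
\end{align*}
By Markov's inequality, the curves with $\int_0^{T_N}\widetilde L\,dt>\omega R_N^2\varrho^4$ have $\eta_N$-measure at most $C_N\varrho$. This is at most $\pi_N/(2N)$ for large $p$.

Write any other curve of block $N$ as $\gamma(t)=x_{N,j}+R_N\hat\gamma(\omega_jt)$. This rescaling divides the action by $\omega_jR_N^2$. So $\hat\gamma$ satisfies the hypotheses of Lemma \ref{clock}(c) with $S=\omega_jt_0\in[1,p^2]$, and $\phi(\gamma(t_0))=1$. It follows that $a_{t_0}\ge\pi_N(1-\frac1{2N})$ and $q_{t_0}\ge\pi_N/(2N)$. Consequently, since $d\ge3$,
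\[
|g_{t_0}(x_{N,0})|=\tfrac12\mu_Nr^2q_{t_0}^2\ge C_N^{-1}p^{-\frac2{d+4}-\frac5N}.
\]
For large $p$ this is at least $p^{-\frac2{d+4}-\frac6N}$, and $p\le T_N^{1/2}$ gives the conclusion. Each largeness condition on $p_N$ involves block $N$ only, so all of them can be met.
\end{proof}

\appendix
\section{Proof of Lemma \ref{clock}}

Put $\alpha=(1+\beta)/2\in(1/2,1)$ and $\eps=p^{-\alpha}$. Then $\eps^{-2}=p/\varrho$, and $\eps=o(\varrho)$ as $p\to\infty$. Constants below depend only on $\beta$ and $d$.

We use cylindrical coordinates
\[
x=\Psi(\theta,y)=(y_1\cos\theta,\,y_1\sin\theta,\,y_2,\dots,y_{d-1}),\qquad y\in\R^{d-1},\ y_1>0 .
\]
The Euclidean metric is $y_1^2d\theta^2+|dy|^2$, the map $x\mapsto y(x)$ is $1$-Lipschitz, and $A=\partial_\theta$ on $B_4$.

\smallskip\noindent\textbf{I. A von Koch curve.}
There is a curve $\mathsf K:\R/\Z\to\R^2$ with
\begin{equation}\label{koch}
c_0|s-s'|_1^\alpha\le|\mathsf K(s)-\mathsf K(s')|\le C_0|s-s'|_1^\alpha .
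\end{equation}
This is classical (see \cite{As}), and we recall the construction. The isosceles triangle with base $1$ and equal sides $2^{-\alpha}$ has base angle $\vartheta<\pi/4$. It contains two copies of itself, scaled by $2^{-\alpha}$, whose bases are its equal sides. They meet only at the apex, where they are separated by the angle $\pi-4\vartheta$.

Iteration produces an arc $\mathsf k$, defined on $[0,1]$, whose two halves are scaled copies of $\mathsf k$ lying in the two small triangles. By self-similarity, $|\mathsf k(s)-\mathsf k(0)|\asymp s^\alpha$ and $|\mathsf k(s)-\mathsf k(1)|\asymp(1-s)^\alpha$. The angle at the apex then gives $|\mathsf k(s)-\mathsf k(s')|\asymp|s-s'|^\alpha$ for $s\le1/2\le s'$, and self-similarity extends this to all $s,s'$. Erect three copies of $\mathsf k$ outward on the sides of an equilateral triangle. The same argument at the vertices gives \eqref{koch}.

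Since $d-1\ge2$, we may place a scaled copy of $\mathsf K$ in the ball of $\R^{d-1}$ with center $(2,0,\dots,0)$ and radius $1/4$.

Let $Y$ be the mollification of $\theta\mapsto\mathsf K(\theta/2\pi p)$ at a small scale independent of $p$. It is $2\pi p$-periodic, and by \eqref{koch} the scale can be fixed so that
\begin{equation}\label{moll}
|Y(\theta)-\mathsf K(\theta/2\pi p)|\le c_0\eps/4,\qquad|Y^{(i)}|\le C_i\eps\quad(i\ge1).
\end{equation}
Hence
\begin{equation}\label{sep}
|Y(\theta+2\pi k)-Y(\theta)|\ge\tfrac12c_0\eps\,|k|_p^\alpha\qquad\text{for all }k\in\Z .
\end{equation}
Thus $\Lambda=\{\Psi(\theta,Y(\theta)):\theta\in\R\}\subset B_3$ is a smooth closed curve that winds $p$ times around the axis.

\smallskip\noindent\textbf{II. The functions $w$, $W$ and $\varphi$.}
Fix $\chi\in C_c^\infty(\R^{d-1};[0,1])$ supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Put
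\[
\chi_\theta(y)=\chi\Big(\frac{y-Y(\theta)}{c_0\eps/5}\Big),\qquad a(\theta)=\Big(1+\frac{|Y'(\theta)|^2}{Y_1(\theta)^2}\Big)^{-1}.
\]
For large $p$, $a\in[1/2,1]$. By \eqref{sep}, the functions $\chi_{\theta+2\pi k}$, $k\in\Z/p\Z$, have disjoint supports. For a function $f(\theta,y)$ that is $2\pi p$-periodic in $\theta$, define a function $[f]$ on $\R^d$ by
\[
[f](\Psi(\theta,y))=\sum_{k\in\Z/p\Z}\chi_{\theta+2\pi k}(y)\,f(\theta+2\pi k,y).
\]

Let $w=[\,a\,Y'\cdot(y-Y)\,]$. By \eqref{moll}, $|\partial_\theta^iD_y^jw|\le C_{ij}\eps^{2-j}$. It follows that $w$, $A\cdot Dw=\partial_\theta w$ and $|Dw|^2=y_1^{-2}(\partial_\theta w)^2+|D_yw|^2$ are bounded in $C^2$, uniformly in $p$. In particular, $X$ is Lipschitz uniformly in $p$.

On $\Lambda$ we have $\partial_\theta w=-a|Y'|^2$ and $D_yw=aY'$. So the $(\theta,y)$-components of $X$ there are
\[
\big(1-a|Y'|^2/Y_1^2,\ aY'\big)=a\,(1,Y').
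\]
Thus $\Lambda$ is the orbit $\xi(s)=\Psi(\theta(s),Y(\theta(s)))$, where $\dot\theta=a(\theta)$ and $\theta(0)=0$. Its period $P$ lies in $[2\pi p,4\pi p]$.

Let $\mathsf r$ be the regularized distance to $\Lambda$ \cite[Chapter VI, Theorem 2]{St}. It is smooth outside $\Lambda$, comparable to $\dist(\cdot,\Lambda)$, and satisfies $|D^j\mathsf r|\le C_j\dist(\cdot,\Lambda)^{1-j}$, with constants independent of $\Lambda$. Define $W$ as the product of
\[
[\,|y-Y|^2\,]+(1-[1])\,\mathsf r^2
\]
with a fixed cutoff in $C_c^\infty(B_5;[0,1])$ equal to $1$ on $B_4$. It is smooth because $[1]=1$ near $\Lambda$. For $j\le2$, the $j$-th derivatives of $[1]$ are $O(\eps^{-j})$. On the support of $[1]$, those of $|y-Y|^2$ and $\mathsf r^2$ are $O(\eps^{2-j})$. Hence
\begin{equation}\label{Wb}
\|W\|_{C^2}\le C,\qquad W=0\text{ on }\Lambda,\qquad W\ge C^{-1}\dist(\cdot,\Lambda)^2\text{ on }B_4 .
\end{equation}

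Finally, let $\varphi(x)=\chi\big((y(x)-\mathsf K(0))/\varrho\big)$. Then (a) holds. By \eqref{koch} and \eqref{moll},
\begin{equation}\label{pos}
C^{-1}(|s|_P/p)^\alpha-C\eps\le|y(\xi(s))-\mathsf K(0)|\le C(|s|_P/p)^\alpha+C\eps .
\end{equation}
So $\varphi(\xi(s))\ne0$ implies $|s|_P\le Cp\varrho^{1/\alpha}\le Cp\varrho$. This proves (b).

\smallskip\noindent\textbf{III. The cost of a change of phase.}
We claim that
\begin{equation}\label{jump}
|s-s'|_P\le C\big(\delta+\delta^2/\eps^2\big),\qquad\text{where }\delta=|\xi(s)-\xi(s')| .
\end{equation}
Write $\theta=\theta(s)$ and $\theta'=\theta(s')$. Since $Y_1\ge1$, there is $k\in\Z$ with $|\theta'-\theta-2\pi k|\le C\delta$. Also $|Y(\theta')-Y(\theta)|\le\delta$. By \eqref{moll} and \eqref{sep}, $\eps|k|_p^\alpha\le C\delta$. As $|k|_p$ is an integer and $2\alpha>1$,
\[
|k|_p\le|k|_p^{2\alpha}\le C\delta^2/\eps^2 .
\]
Since $|s-s'|_P\le2|\theta-\theta'|_{2\pi p}$, the claim follows.

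\smallskip\noindent\textbf{IV. Proof of (c).}
Divide $[0,S]$ into $n=\lceil S\rceil$ equal intervals $I_i=[t_{i-1},t_i]$, whose length lies in $[1/2,1]$. Let $E_i$ be the integral in (c) taken over $I_i$, so that $\sum E_i\le\varrho^4$. By Gronwall's lemma, for $t,t'\in I_i$ and $s\in\R$,
\begin{equation}\label{gron}
|\gamma(t')-\xi(s+t'-t)|\le C\big(|\gamma(t)-\xi(s)|+\sqrt{E_i}\big).
\end{equation}

Put $\mathsf d(t)=\dist(\gamma(t),\Lambda)$. If $\gamma(I_i)\subset B_4$, then \eqref{Wb} gives $\min_{I_i}\mathsf d\le C\sqrt{E_i}$, and \eqref{gron} gives
\begin{equation}\label{near}
\max_{I_i}\mathsf d\le C_1\sqrt{E_i}\le C_1\varrho^2 .
\end{equation}
Conversely, if $\mathsf d(t_{i-1})\le C_1\varrho^2$ and $p$ is large, then \eqref{gron} gives $\mathsf d<1$ on $I_i$, so that $\gamma(I_i)\subset B_4$. Since $\mathsf d(0)=0$, induction proves \eqref{near} for all $i$.

Let $s_0=-S$, and for $i\ge1$ let $\xi(s_i)$ be a point of $\Lambda$ nearest to $\gamma(t_i)$. By \eqref{gron} and \eqref{near},
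\[
|\xi(s_i)-\xi(s_{i-1}+t_i-t_{i-1})|\le C\sqrt{E_i}.
\]
Apply \eqref{jump} and sum over $i$. Since $s_0+S=0$ and $n\le p^2$,
\[
|s_n|_P\le C\sum_{i=1}^n\big(\sqrt{E_i}+E_i/\eps^2\big)\le C\big(\sqrt n\,\varrho^2+p\varrho^3\big)\le Cp\varrho^2 .
\]
By \eqref{pos} and \eqref{near},
\[
|y(\gamma(S))-\mathsf K(0)|\le C(\varrho^2+\varrho^{2\alpha}+\eps)\le\varrho/2
\]
for large $p$. Hence $\varphi(\gamma(S))=1$. \qed

\end{document}
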